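\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}

\title{A short proof of the tight bound for intersection-reverse sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In 2024, B.~Janzer, O.~Janzer, Methuku and Tardos proved that $n$ non-repeating sequences on $n$ symbols, no two of which have a common subsequence of length three, have total length $O(n^{3/2})$. This removed the logarithm from a bound of Marcus and Tardos on intersection-reverse cyclic orders, and it has several consequences in discrete geometry.

We give a short, self-contained proof of their theorem, with the explicit bound $12n^{3/2}+4n$. The new step is to rename the symbols so that the first halves and the second halves of the sequences use disjoint alphabets. It then suffices to estimate one sum of squares from above and from below. No regularization lemma and no case analysis is needed.
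\end{abstract}

\section{Introduction}

Several extremal problems about curves and drawings in the plane reduce to problems about sequences. A well-known example asks how many edges an $n$-vertex topological graph can have if none of its four-cycles crosses itself. Pinchasi and Radoi\v{c}i\'c~\cite{PR04} listed the neighbours of each vertex in the cyclic order in which the edges leave it, and showed that any two of these lists are related as follows.

\begin{definition}
Two cyclic orders are \emph{intersection-reverse} if they induce opposite cyclic orders on the set of symbols that they share.
\end{definition}

From this they derived a bound of $O(n^{8/5})$ on the number of edges. Marcus and Tardos~\cite{MT06} then proved that $n$ pairwise intersection-reverse cyclic orders on subsets of an $n$-element alphabet have total length $O(n^{3/2}\log n)$. The neighbourhoods in a densest $C_4$-free graph show that the total length can be $\Omega(n^{3/2})$. The gap was closed by B.~Janzer, O.~Janzer, Methuku and Tardos.

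\begin{theorem}[Janzer--Janzer--Methuku--Tardos~\cite{JJMT}]\label{thm:cyclic}
Any $n$ pairwise intersection-reverse cyclic orders on subsets of an $n$-element alphabet have total length $O(n^{3/2})$.
\end{theorem}

Their main result is a stronger statement about linear orders. We view a linear order on a subset of the alphabet as a \emph{sequence}, so a sequence never repeats a symbol, and we write $|A|$ for the length of $A$. Subsequences need not be consecutive. We call a family $A^1,\dots,A^n$ \emph{triple-free} if $A^i$ and $A^j$ have no common subsequence of length three whenever $i\ne j$.

The purpose of this paper is to give a simpler proof of that result~\cite[Theorem~1.6]{JJMT}, in the following explicit form.

\begin{theorem}\label{thm:main}
For every positive integer $n$, every triple-free family $A^1,\dots,A^n$ on $n$ symbols satisfies
\[
\sum_{i=1}^n|A^i|<4n\lceil 3\sqrt n\,\rceil\le 12n^{3/2}+4n\le 16n^{3/2}.
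\]
\end{theorem}

As observed in~\cite{JJMT}, Theorem~\ref{thm:cyclic} follows by cutting each cyclic order open at an arbitrary place. A common subsequence of length three would be a triple with the same orientation in two of the cyclic orders, so the resulting family is triple-free.

\subsection{Applications}

The applications in~\cite{JJMT} use only the statements of these two theorems, so the proof below can be substituted in all of them. For example, an $n$-vertex topological graph with no self-crossing four-cycle has at most $6n^{3/2}+2n$ edges, and so does an $n$-vertex edge-ordered graph avoiding the four-cycle $C_4^{1243}$. Another consequence is that $O(n^{3/2})$ cuts turn any $n$ pseudo-circles into pseudo-segments. Suk and Zhou~\cite{SZ26} recently refined this last bound in terms of the number of crossings, and Chan and Zheng~\cite{CZ26} lowered the exponent for genuine circles and parabolas.

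\medskip

\noindent\textbf{Organization of the paper.} Section~\ref{sec:proof} compares our argument with the earlier ones and then proves Theorem~\ref{thm:main}. In Section~\ref{sec:remarks} we show that the same proof works under a weaker hypothesis, and we recall an open problem.

\section{Triple-free families of sequences}\label{sec:proof}

\subsection{Proof outline}

Let every sequence vote on the order of each pair of its symbols, and let $Q$ be the sum of the squares of the margins. Two members of a triple-free family agree on at most about half of the pairs that they share, so their votes are nearly uncorrelated or negatively correlated. Hence $Q$ is small (Lemma~\ref{lem:upper}).

On the other hand, a family stays triple-free if we give some occurrences of a symbol a new name. We can therefore arrange that all first halves use one alphabet $L$ and all second halves use a disjoint alphabet $R$ (Lemma~\ref{lem:rename}). The vote on each pair in $L\times R$ is now unanimous, and $Q$ is large by the Cauchy--Schwarz inequality.

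Several ingredients come from earlier work. The use of these signs and their squares goes back to~\cite{PR04,MT06}. Inequality~\eqref{eq:pair} below is the first part of~\cite[Lemma~2.4]{JJMT}. Cutting each sequence into just two halves, and counting the pairs with one symbol in each half, are also ideas from~\cite{JJMT}. Splitting vertices in order to bound degrees is a standard device; see, e.g.,~\cite{PST00,Wei09}.

What is new is splitting the symbols according to their \emph{position}. The proof in~\cite{JJMT} first passes to an almost-regular subgraph of the incidence graph, using a lemma of Jiang and Seiver~\cite{JS12}. It then takes its signed sum over pairs of symbols in the same half. To bring in the pairs that straddle the halves, it distinguishes whether two corresponding halves are in reverse order, extracts an extra quadratic term when they are, and compares this term with a second quadratic sum, which is estimated separately. After our renaming, the straddling pairs are simply terms of $Q$, and these steps are not needed. The same renaming bounds the number of occurrences of each symbol, so it also replaces the regularization lemma.

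\subsection{Proof of Theorem~\ref{thm:main}}

Given sequences $B^1,\dots,B^n$, put $f_i(a,b)=1$ if $a$ precedes $b$ in $B^i$, put $f_i(a,b)=-1$ if $b$ precedes $a$ in $B^i$, and put $f_i(a,b)=0$ otherwise. Define
\[
F(a,b)=\sum_{i=1}^n f_i(a,b)
\qquad\text{and}\qquad
Q=\sum_{a,b}F(a,b)^2,
\]
where $(a,b)$ runs over all ordered pairs of symbols.

\subsubsection{Upper bounding $Q$}

\begin{lemma}\label{lem:upper}
If $B^1,\dots,B^n$ is a triple-free family of sequences of length $d\geq 1$ in which no symbol occurs more than $d$ times, then $Q<2nd^2$.
\end{lemma}

\begin{proof}
Fix $i\ne j$. Form a graph on the $k$ common symbols of $B^i$ and $B^j$ by joining two symbols if they come in the same order in both sequences. No symbol has both an earlier and a later neighbour, since the three would form a common subsequence. So the graph is bipartite, one class being the symbols that have a later neighbour, and it has $e\le k^2/4$ edges. Thus
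\begin{equation}\label{eq:pair}
\sum_{a,b}f_i(a,b)f_j(a,b)=2e-2\left(\binom k2-e\right)=4e-k^2+k\le k=|B^i\cap B^j|.
\end{equation}
For each $i$ we also have $\sum_{a,b}f_i(a,b)^2=d(d-1)$ and $\sum_{j\ne i}|B^i\cap B^j|\le d(d-1)$. Hence
\[
Q=\sum_{i,j}\sum_{a,b}f_i(a,b)f_j(a,b)\le 2nd(d-1)<2nd^2.\qedhere
\]
\end{proof}

\subsubsection{Renaming the symbols}

\begin{lemma}\label{lem:rename}
Let $t$ be a positive integer, and let $A^1,\dots,A^n$ be a triple-free family on $n$ symbols with $\sum_i|A^i|\ge 4tn$. Then there are disjoint sets $L,R$ of size at most $3n/2$ and a triple-free family $B^1,\dots,B^n$ such that each $B^i$ consists of $t$ symbols of $L$ followed by $t$ symbols of $R$, and no symbol occurs more than $2t$ times.
\end{lemma}

\begin{proof}
Cut each $A^i$ into blocks of length $2t$, discarding fewer than $2t$ symbols at its end. This gives at least $n$ blocks, and we keep exactly $n$. They form a triple-free family, as blocks of the same $A^i$ are disjoint.

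For each symbol, divide its occurrences in the first halves of the blocks into groups of size $2t$ and at most one smaller group. Give every group its own new symbol, and let $L$ be the set of these new symbols. There are at most $nt/(2t)$ full groups and at most $n$ smaller ones, so $|L|\le 3n/2$. Rename the second halves in the same way, using a set $R$ disjoint from $L$. The renamed blocks $B^1,\dots,B^n$ are still triple-free, because a common subsequence remains one when the old names are restored.
\end{proof}

\subsubsection{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $t=\lceil3\sqrt n\,\rceil$, suppose that $\sum_i|A^i|\ge4tn$, and take the family given by Lemma~\ref{lem:rename}. Each $B^i$ contains $t^2$ pairs $(a,b)\in L\times R$, and $a$ precedes $b$ in all of them. Therefore $\sum_{(a,b)\in L\times R}F(a,b)=nt^2$. Since $F(b,a)=-F(a,b)$, the Cauchy--Schwarz inequality gives
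\begin{equation}\label{eq:lower}
Q\ge 2\sum_{(a,b)\in L\times R}F(a,b)^2\ge\frac{2(nt^2)^2}{|L||R|}\ge\frac{8t^4}{9}.
\end{equation}
As $t^2\ge9n$, we get $Q\ge 8nt^2$. This contradicts Lemma~\ref{lem:upper} with $d=2t$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

\subsection{A weaker hypothesis}

The proof extends to the following statement, whose case $r=1$ is Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:r}
Let $r$ be a positive integer and let $A^1,\dots,A^n$ be sequences on $n$ symbols. Suppose that, for all $i\ne j$, there is no symbol $a$ such that some $r$ symbols precede $a$ in both $A^i$ and $A^j$ and some $r$ symbols follow $a$ in both. Then $\sum_i|A^i|<4n\lceil3\sqrt{(2r-1)n}\,\rceil$.
\end{theorem}

\begin{proof}
Let $t=\lceil3\sqrt{(2r-1)n}\,\rceil$ and suppose that $\sum_i|A^i|\ge4tn$. Cut and rename as in Lemma~\ref{lem:rename}. Both operations preserve the present hypothesis, for the same reasons as before, and~\eqref{eq:lower} gives $Q\ge 8t^4/9\ge 8(2r-1)nt^2$.

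In the graph from the proof of Lemma~\ref{lem:upper}, let $X$ be the set of symbols with at least $r$ later neighbours, and let $Y$ be the set of the other common symbols. Each symbol of $X$ has at most $r-1$ earlier neighbours, and each symbol of $Y$ has at most $r-1$ later neighbours. So at most $(r-1)k$ edges lie inside $X$ or inside $Y$, and $e\le k^2/4+(r-1)k$. The bound in~\eqref{eq:pair} becomes $(4r-3)|B^i\cap B^j|$. Summing as before, with $d=2t$, we obtain $Q\le(4r-2)nd(d-1)<8(2r-1)nt^2$, a contradiction.
\end{proof}

The dependence on $r$ has the right order. F\"uredi~\cite{Fur96} proved that, for every fixed $s\ge1$, there are $n$-vertex $K_{2,s+1}$-free graphs with $(\frac12\sqrt s+o(1))n^{3/2}$ edges. For $s=2r$, their neighbourhoods, ordered arbitrarily, satisfy the hypothesis of Theorem~\ref{thm:r} and have total length $(\sqrt{2r}+o(1))n^{3/2}$. In particular, the constant $12$ in Theorem~\ref{thm:main} cannot be lowered below $\sqrt2$.

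\subsection{Longer common subsequences}

Our argument does not settle the following problem.

\begin{question}[Janzer--Janzer--Methuku--Tardos~\cite{JJMT}]
Fix $\ell\ge4$. If no two of $n$ sequences on $n$ symbols have a common subsequence of length $\ell$, must their total length be $O(n^{3/2})$?
\end{question}

The renaming works for every $\ell$, but~\eqref{eq:pair} fails. Already for $\ell=4$, two sequences with $k$ common symbols can agree on about $k^2/3$ pairs, and the left-hand side of~\eqref{eq:pair} is then quadratic in $k$.

\begin{thebibliography}{9}

\bibitem{CZ26}
T.~M. Chan and D.~W. Zheng, Cutting circles and parabolas into fewer pseudosegments, arXiv:2612.08300 (2026).

\bibitem{Fur96}
Z.~F\"uredi, New asymptotics for bipartite Tur\'an numbers, \emph{J. Combin. Theory Ser. A} 75 (1996), 141--144.

\bibitem{JJMT}
B.~Janzer, O.~Janzer, A.~Methuku and G.~Tardos, Tight bounds for intersection-reverse sequences, edge-ordered graphs and applications, arXiv:2411.07188 (2024); journal version 2025. Statement numbers refer to the arXiv version.

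\bibitem{JS12}
T.~Jiang and R.~Seiver, Tur\'an numbers of subdivided graphs, \emph{SIAM J. Discrete Math.} 26 (2012), 1238--1255.

\bibitem{MT06}
A.~Marcus and G.~Tardos, Intersection reverse sequences and geometric applications, \emph{J. Combin. Theory Ser. A} 113 (2006), 675--691.

\bibitem{PST00}
J.~Pach, J.~Spencer and G.~T\'oth, New bounds on crossing numbers, \emph{Discrete Comput. Geom.} 24 (2000), 623--644.

\bibitem{PR04}
R.~Pinchasi and R.~Radoi\v{c}i\'c, On the number of edges in geometric graphs with no self-intersecting cycle of length~4, in \emph{Towards a Theory of Geometric Graphs}, Contemp. Math. 342, Amer. Math. Soc., 2004, 233--243.

\bibitem{SZ26}
A.~Suk and S.~Zhou, Planar $r$-divisions with boundary control and applications, arXiv:2612.07619 (2026).

\bibitem{Wei09}
C.~Weidert, Extremal problems in ordered graphs, arXiv:0907.2479 (2009).

\end{thebibliography}

\end{document}
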